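\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bT}{\mathbb T}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\title[Log-integrability of polynomials in Rademacher Fourier series]
{Log-integrability of polynomials in Rademacher Fourier series,\\
with applications to random holomorphic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
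Polynomials in a vector-valued Fourier series with random signs are shown to
have integrable logarithms. The bounds depend only on the degree and the
dimension, and they hold for all polynomials at once. It follows that a
Rademacher Taylor series $\bD\to\bC^n$ almost surely meets every algebraic
hypersurface, unless a non-trivial linear combination of its components
belongs to $H^2$. In particular, a scalar series outside $H^2$ almost surely
satisfies every algebraic differential equation at infinitely many points.
\end{abstract}

\maketitle

\section{Introduction}

The objects of this paper are the Fourier series
\begin{equation}\label{eq:f}
f(\theta)=\sum_{k\ge1}\xi_k\bigl(a_ke^{2\pi{\rm i}k\theta}
+b_ke^{-2\pi{\rm i}k\theta}\bigr),
\qquad \sum_{k\ge1}\bigl(|a_k|^2+|b_k|^2\bigr)<\infty,
\end{equation}
with non-random $a_k,b_k\in\bC^n$ and independent uniformly distributed signs
$\xi_k=\pm1$, and the Taylor series
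\begin{equation}\label{eq:F}
F(z)=\sum_{k\ge0}\zeta_kz^k
\end{equation}
whose coefficients are independent symmetric random vectors in $\bC^n$. The
coordinates of one vector $\zeta_k$ may depend on each other in any way. Thus
the components of $F$ may be independent series, or one series together with
its derivatives $z^j({\rm d}/{\rm d}z)^j$.

\subsection{Background}
Kahane \cite[p.~xii]{Kahane} asked whether a scalar Rademacher Taylor series
that converges in the unit disk $\bD$, and is not in $H^2$, takes every
complex value almost surely (a.s.). For Steinhaus coefficients this is a
theorem of Offord~\cite{Offord}. Nazarov, Nishry and Sodin~\cite{NNS} settled
the question by proving that the logarithm of a scalar Rademacher Fourier
series is integrable.

In value distribution theory, the step after functions and points is curves
and hypersurfaces. So let $P(z,w)$ be a polynomial in $z\in\bC$ and
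$w\in\bC^n$, and put
\[
G(z)=P(z,F(z)),\qquad G_r(\theta)=G(re^{2\pi{\rm i}\theta}).
\]
Let $m$ be the Lebesgue measure on $\bT=\mathbb R/\mathbb Z$, and let
$\|\cdot\|_2$ be the norm in $L^2(m)$. If $G(0)\ne0$, Jensen's formula gives
the integrated counting function of the zeroes of $G$:
\[
N_G(r)=\log\|G_r\|_2+\int_\bT\log\frac{|G_r|}{\|G_r\|_2}\dd m-\log|G(0)|.
\]
The first term may grow arbitrarily slowly, so we need a bound for the
integral that does not depend on $r$. There are two difficulties.

The first is that $G$ is not linear in the coefficients. For Gaussian
coefficients and a fixed $P$, one can apply the Carbery--Wright
inequality~\cite{CW} at each point. For signs no such pointwise inequality
holds. The Littlewood--Offord theorems for algebraic varieties~\cite{FKS,GK}
bound the probability of vanishing by a negative power of the number of
summands, which does not control the logarithm. The method of~\cite{NNS} uses
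the linearity of the series in the signs.

The second is that there are uncountably many polynomials. To exclude all
exceptional hypersurfaces, we have to allow $P$ to be chosen after the signs
are known. In~\cite{NNS} this is done for $P=w-b$, with $b$ small compared to
the norm of the series.

\subsection{Logarithmic integrability of polynomials in a Fourier series}
Let $\Pi_{n,D}$ be the space of polynomials $P(z,w)$ on $\bC\times\bC^n$ of
total degree at most $D\ge1$. We write
$P[f](\theta)=P(e^{2\pi{\rm i}\theta},f(\theta))$. The main result says that,
outside an event of small probability, none of these functions can be very
small on a set of positive measure without being small on the whole circle.

\begin{theorem}\label{thm:main}
There is $\kappa=\kappa(n,D)$ with the following property. Let $f$ be any
series \eqref{eq:f}, and let $L\ge2$. Then, with probability at least
$1-e^{-L}$, the inequality
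\begin{equation}\label{eq:remez}
\int_\bT|P[f]|^2\dd m\le e^{L^\kappa}\int_E|P[f]|^2\dd m
\end{equation}
holds for all $P\in\Pi_{n,D}$ and all measurable $E\subset\bT$ with
$m(E)\ge e^{-L}$.
\end{theorem}

\begin{corollary}\label{cor:log}
For every series \eqref{eq:f} and every $p\ge1$,
\[
\bE\,\sup_P\int_\bT\Bigl|\log\frac{|P[f]|}{\|P[f]\|_2}\Bigr|^p\dd m
\le(Cp)^{\kappa p},\qquad C=C(n,D),
\]
where the supremum is over all $P\in\Pi_{n,D}$ with $\|P[f]\|_2\ne0$.
\end{corollary}

No regularity or non-degeneracy of the coefficients is assumed. The pair
$(f,\bar f)$ again has the form \eqref{eq:f}, so polynomials in $f$ and
$\bar f$ are covered, as are real trigonometric series. Series with
independent signs $\xi_k$, $k\in\mathbb Z$, are covered too: condition on the
products $\xi_k\xi_{-k}$, and absorb the constant term into $P$.

The proof does not use the results of~\cite{NNS} or the technique of small
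shifts. Its main analytic tool is Nazarov's Tur\'an-type
lemma~\cite{Nazarov}. We remove the dependence of $P$ on the signs by an
interpolation determinant, as in the method of Bombieri and Pila~\cite{BP}.
Decoupling, in the manner of Costello, Tao and Vu~\cite{CTV} (see
also~\cite{FKS}), then replaces hypersurfaces by hyperplanes. The central step,
Lemma~\ref{lem:linear}, is an exponentially strong small ball estimate which,
for most values of the argument, holds for all hyperplanes simultaneously.
Throughout, we estimate the distance to the zero set of a polynomial rather
than its value. This is what allows terms of arbitrarily different sizes.

\subsection{Random holomorphic curves}
We say that the zeroes of an analytic function in $\bD$ are \emph{nowhere
Blaschke} if, in every open sector with vertex at the origin, the sum of
$1-|z|$ over these zeroes, counted with multiplicity, is infinite.

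\begin{theorem}\label{thm:disk}
Suppose that the series \eqref{eq:F} a.s.\ converges in $\bD$. Then, a.s., the
following holds for every polynomial $P(z,w)$ and $G=P(z,F(z))$.
\begin{enumerate}
\item[(i)] Either $G\in H^2$, or the zeroes of $G$ are nowhere Blaschke.
\item[(ii)] If no non-trivial linear combination of the components of $F$
belongs to $H^2$, and $P\notin\bC[z]$, then $G\notin H^2$.
\end{enumerate}
\end{theorem}

The zeroes of a non-zero $H^2$-function satisfy the Blaschke condition. So the
theorem says that the evident linear obstruction is the only one, for
hypersurfaces of any degree. The case $n=1$, $P=w-b$ gives the range theorem
of~\cite{NNS}.

\begin{corollary}\label{cor:appl}
Let $F_1,\dots,F_n$ be independent scalar series of the form \eqref{eq:F},
each of which a.s.\ converges in $\bD$ and does not belong to $H^2$. Then,
a.s., for every $l\ge0$ and all polynomials $P,Q\notin\bC[z]$, the functions
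\[
P(z,F_1,\dots,F_n)\qquad\text{and}\qquad Q\bigl(z,F_1,F_1',\dots,F_1^{(l)}\bigr)
\]
have nowhere Blaschke zeroes.
\end{corollary}

There is a parallel statement in the plane.

\begin{theorem}\label{thm:entire}
Suppose that the series \eqref{eq:F} is a.s.\ entire. Then, a.s., no
non-constant function $G=P(z,F(z))$ has a finite Nevanlinna deficient value.
If no non-trivial linear combination of the components of $F$ is a polynomial,
then each $G$ with $P\notin\bC[z]$ is transcendental and takes every value
infinitely often.
\end{theorem}

The values of $F$ itself, for $n=1$, are studied in detail in~\cite{NNS2}.
Upper bounds for the number of zeroes of $P(z,F(z))$, for continuously
distributed coefficients, were obtained by Comte and Yomdin~\cite{CY}.

Two problems left open in~\cite{NNS} are not advanced here. We say nothing
about the range of an unbounded series in $H^2$, for which see Nishry and
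Paquette~\cite{NP}. Nor do we improve the exponent $6$ that~\cite{NNS} gives in
the linear case. Our exponent $\kappa$ is large, and we do not know the answer
to the following question.

\begin{question}
Can $L^\kappa$ in \eqref{eq:remez} be replaced by $C(n,D)L^{\kappa_0}$ with an
absolute constant $\kappa_0$?
\end{question}

\section{Proof of the distributional inequality}

\subsection{Notation}\mbox{}

\smallskip
$e(\theta)=e^{2\pi{\rm i}\theta}$, and $u_k(\theta)=a_ke(k\theta)+b_ke(-k\theta)$;

\smallskip
$A_k=a_ka_k^*+b_kb_k^*=\int_\bT u_ku_k^*\dd m$, a non-negative $n\times n$ matrix;

\smallskip
$M=\dim\Pi_{n,D}$, \ $N=nM$, \ $J=(DM)^2N+1$;

\smallskip
$\Theta=(\theta_1,\dots,\theta_M)$ is a point of $\bT^M$;

\smallskip
$U_k(\Theta)=(u_k(\theta_1),\dots,u_k(\theta_M))\in\bC^N$;

\smallskip
$X(\Theta)=\sum_k\xi_kU_k(\Theta)=(f(\theta_1),\dots,f(\theta_M))$.

\smallskip
On any torus, $m$ is the Haar probability measure, and $\|\cdot\|_2$ is the
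$L^2(m)$-norm computed for fixed signs. The \emph{spectrum} of a trigonometric
polynomial is the set of its frequencies. The letter $\ell$ denotes a
complex-linear functional, and $|\cdot|$ is the Euclidean norm. Positive
constants $C,c$ depend only on $n$ and $D$, and may change from line to line.

\subsection{The full statement}
For the applications we also need a lower bound for $\|P[f]\|_2$. For $s\ge0$,
put
\[
\sigma_s(f)^2=\inf\Bigl\{\sum_{k\ge1,\ k\notin S}
\bigl(|\ell(\widehat f(k))|^2+|\ell(\widehat f(-k))|^2\bigr)\colon
|\ell|=1,\ \#S\le s\Bigr\}.
\]
This quantity does not depend on the signs, and $\sigma_s$ is $1$-Lipschitz
with respect to $\|\cdot\|_2$. If $P$ has degree $\nu$ in $w$, let $|P|_*$ be
the largest modulus of the coefficients of its monomials $z^jw^\beta$ with
$|\beta|=\nu$.

\begin{theorem}\label{thm:full}
Theorem~\ref{thm:main} holds with the following additional conclusion, on the
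same event: each $P\in\Pi_{n,D}$ of degree $\nu\ge1$ in $w$ satisfies
\begin{equation}\label{eq:lower}
\|P[f]\|_2\ge e^{-L^\kappa}\,\sigma_{L^\kappa}(f)^\nu\,|P|_*\,.
\end{equation}
\end{theorem}

\subsection{Tools}\mbox{}

\subsubsection{}\textbf{The Tur\'an--Nazarov lemma} \cite[Chapter~1]{Nazarov}.
\emph{There is an absolute constant $\alpha\ge1$ such that
\[
\max_\bT|p|\le\bigl(\alpha/m(E)\bigr)^{T-1}\sup_E|p|
\]
for every trigonometric polynomial $p$ with at most $T$ terms and every
$E\subset\bT$ of positive measure.}

We use it in the following form.

\begin{lemma}\label{lem:turan}
Let $\Psi=\sum_i|p_i|^2$ be a finite sum, where each $p_i$ is a trigonometric
polynomial with at most $T$ terms on a torus of any dimension. Then
$\max\Psi\le T\int\Psi\dd m$ and, for $0<\delta<1$,
\[
m\Bigl\{\Psi<\Bigl(\frac{\delta}{4\alpha}\Bigr)^{2T}\int\Psi\dd m\Bigr\}\le\delta .
\]
\end{lemma}

\begin{proof}
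The first claim is the Cauchy--Schwarz inequality. Let $a$ be the largest
modulus of a coefficient of $p_i$, so that $a^2\ge\|p_i\|_2^2/T$. In dimension
one, the Tur\'an--Nazarov lemma shows that $|p_i|\ge(\delta/2\alpha)^Ta$ outside
a set of measure at most $\delta/2$. In higher dimension, choose an integer
vector $v$ whose scalar products with the frequencies of $p_i$ are distinct.
Applying this bound to $t\mapsto p_i(\Theta+tv)$ and integrating in $\Theta$,
we get the same conclusion. By Markov's inequality, outside a set of measure
at most $\delta$, the indices $i$ for which the bound holds carry at least
half of $\sum_i\|p_i\|_2^2$. It remains to use $2T\le4^T$.
\end{proof}

\subsubsection{}\label{sss:BE}\textbf{The Berry--Esseen bound}.
\emph{If $c_k\in\bC$, $\sum_k|c_k|^2\ge\tau^2$ and $\max_k|c_k|\le\e\tau$, then
\[
\sup_{b\in\bC}\bP\Bigl\{\Bigl|\sum_k\xi_kc_k-b\Bigr|\le\e\tau\Bigr\}\le C\e .
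\]}
This is the Berry--Esseen theorem, applied to whichever of the real and
imaginary parts has variance at least $\tau^2/2$.

\subsubsection{}\textbf{Khinchin's inequality}.
\emph{For $x_k\in\bC^n$, we have
$\bE|\sum_k\xi_kx_k|^{2D}\le C(\sum_k|x_k|^2)^D$.}

\subsubsection{}\label{sss:dec}\textbf{Decoupling} (see \cite{CTV}).
\emph{Let $X_1,\dots,X_s$ be independent random vectors, and let
$(X_1',\dots,X_s')$ be an independent copy of this family. If $\sum_jX_j$ lies
in a given set with probability $p$, then with probability at least $p^{2^s}$
this set contains all the $2^s$ points}
\[
\sum_jX_j+\sum_{j\in S}(X_j'-X_j),\qquad S\subset\{1,\dots,s\}.
\]
This follows from $s$ applications of the Cauchy--Schwarz inequality.

\subsubsection{}\label{sss:zerofree}\textbf{Zero-free balls}.
\emph{If a polynomial $Q$ of degree at most $D$ on $\bC^n$ has no zeroes in the
open ball of radius $\rho$ centred at $x$, then}
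\[
|Q(x+y)|\le(1+|y|/\rho)^D|Q(x)|,\qquad y\in\bC^n.
\]
Indeed, $Q(x+ty)=Q(x)\prod_j(1-t/t_j)$ with $|t_j|\ge\rho/|y|$.

\subsection{Two deterministic lemmas}
The first lemma says that, after a few terms of a sum of matrices have been
reduced, no term dominates in any direction. It is a variant of the
reweighting lemma of Cohen, Lee, Musco, Musco, Peng and
Sidford~\cite{CLMMPS}.

\begin{lemma}\label{lem:weights}
Let $R$ be a positive integer, and let $(A_k)_{k\in I}$ be a finite family of
non-negative $n\times n$ matrices. Suppose that $\sum_{k\notin S}A_k$ is
invertible whenever $\#S\le2R$. Then there are weights $t_k\in(0,1]$, at most
$R$ of which differ from $1$, such that the matrix $W=\sum_kt_kA_k$ satisfies
\[
t_k\tr(W^{-1}A_k)\le n/R,\qquad k\in I .
\]
\end{lemma}

The second lemma says that a hypersurface cannot pass close to all vertices of
a non-degenerate parallelepiped with sufficiently many generators. It is
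essential that their lengths are not bounded from above. We call $N$ vectors
in $\bC^N$ a \emph{$\rho$-basis} if each of them is at distance at least
$\rho>0$ from the span of the others.

\begin{lemma}\label{lem:cube}
Suppose that $Y_1,\dots,Y_{JN}\in\bC^N$ can be split into $J$ $\rho$-bases. Let
$\Delta\not\equiv0$ be a polynomial of degree at most $DM$ on $\bC^N$, and let
$x\in\bC^N$. Then at least one of the points $x+\sum_{j\in S}Y_j$,
$S\subset\{1,\dots,JN\}$, is at distance at least $c_0\rho$ from
$\{\Delta=0\}$. Here $c_0=c_0(n,D)>0$.
\end{lemma}

These lemmas are proved in Appendices A and B.

\subsection{The parameters and the normalization}\label{ss:norm}
We begin the proof of Theorem~\ref{thm:full}. Fix $L\ge2$ and put
\[
\Lambda=\lceil C_0L\rceil,\qquad \e=2^{-\Lambda},\qquad K=N(2M\Lambda)^{2N},
\qquad q=JNK,\qquad R=16N^2q^2 .
\]
The constant $C_0=C_0(n,D)\ge1$ will be fixed in Section~\ref{ss:all}. The
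constants that appear before then do not depend on it.

We may assume that $k$ runs over a finite set $I$ with $\#I\ge2R+n$, and that
any $n$ of the vectors $a_k$, $k\in I$, are linearly independent. Indeed, such
coefficient sequences are dense among the square-summable ones. By Khinchin's
inequality, an arbitrary $f$ is therefore the a.s.\ limit in $L^{2D}(\bT)$ of
a sequence of such sums $f_j$. The event that the conclusion holds for
infinitely many $f_j$ has probability at least $1-e^{-L}$. On this event,
\eqref{eq:remez} and \eqref{eq:lower} pass to the limit.

Now Lemma~\ref{lem:weights} applies, and
\[
W\ge\sum_{k\colon t_k=1}A_k\ge\sigma_R(f)^2\Id .
\]
Replace $f$ by $W^{-1/2}f$, and $P$ by $\widetilde P(z,w)=P(z,W^{1/2}w)$. This
does not change $P[f]$. Comparing the maxima over $\{|z|\le1,\,|w|\le1\}$ of
the parts of $P$ and $\widetilde P$ that have degree $\nu$ in $w$, we get
$|\widetilde P|_*\ge c\,\sigma_R(f)^\nu|P|_*$. Since $R$ is at most a power of
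$L$, it suffices to prove \eqref{eq:remez} and
\begin{equation}\label{eq:lower2}
\|P[f]\|_2\ge e^{-L^C}|P|_*
\end{equation}
when $W=\Id$. From now on, therefore,
\begin{equation}\label{eq:iso}
\sum_kt_kA_k=\Id,\qquad \sum_kt_k\|u_k\|_2^2=n,\qquad t_k\|u_k\|_2^2\le n/R .
\end{equation}
The terms with $t_k<1$ may be arbitrarily large. We will repeatedly use the
bound $|U_k(\Theta)|^2\le2M\|u_k\|_2^2$.

\subsection{Splitting the series into non-degenerate groups}

\begin{lemma}\label{lem:groups}
There are a partition $I=I_1\cup\dots\cup I_q$ and a number
$\tau=e^{-C\Lambda}$ such that, for $\Theta$ outside a set of measure at
most $\e$,
\begin{equation}\label{eq:good1}
\sum_{k\in I_i}|\ell(U_k(\Theta))|^2\ge\tau^2
\qquad\text{for all $i$ and all $\ell$ with $|\ell|=1$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $B_k=t_kU_kU_k^*$, and let $B_k^0$ be its mean over $\bT^M$. The matrix
$B_k^0$ is block diagonal with $M$ blocks $t_kA_k$, so $\sum_kB_k^0=\Id$. All
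frequencies of $B_k-B_k^0$ are vectors in $\mathbb Z^M$ whose coordinates have
absolute values summing to $2k$. Hence these functions are pairwise orthogonal
and have mean zero. By \eqref{eq:iso},
\[
\sum_k\int\|B_k\|_{HS}^2\dd m=\sum_kt_k^2\int|U_k|^4\dd m
\le\frac{2Mn}R\sum_kt_k\int|U_k|^2\dd m=\frac{2N^2}R=\frac1{8q^2}.
\]
Assign the indices to $q$ groups independently and uniformly, and put
$\Gamma_i=\sum_{k\in I_i}B_k$. Then
\[
\Gamma_i-\tfrac1q\Id=\sum_k\bigl(\mathbf 1_{\{k\in I_i\}}-\tfrac1q\bigr)B_k^0
+\sum_{k\in I_i}(B_k-B_k^0).
\]
So the average of $\int\|\Gamma_i-\frac1q\Id\|_{HS}^2\dd m$ over the
assignments is at most $\frac1q\sum_k\int\|B_k\|_{HS}^2\dd m$. Summing over
$i$, we find a partition for which each of these $q$ integrals is at most
$1/(8q^2)$. We fix this partition.

By Chebyshev's inequality, $\Gamma_i\ge\frac1{2q}\Id$ on a set of measure at
least $\frac12$. Hence $\int\det\Gamma_i\dd m\ge\frac12(2q)^{-N}$. By the
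Cauchy--Binet formula, $\det\Gamma_i$ is a sum of squared moduli of
trigonometric polynomials with at most $(2M)^N$ terms each.
Lemma~\ref{lem:turan} with $\delta=\e/q$ now gives
$\det\Gamma_i\ge e^{-C\Lambda}$ for all $i$, outside a set of measure at most
$\e$. Since $\tr\Gamma_i\le2N$, the least eigenvalue of $\Gamma_i$ obeys a
bound of the same form. As $t_k\le1$, this yields \eqref{eq:good1}.
\end{proof}

\subsection{Good points}
Let
\[
I^*=\bigl\{k\in I\colon\sqrt{2M}\,\|u_k\|_2>\e\tau\bigr\}.
\]
By \eqref{eq:iso}, $\#I^*\le R+2N(\e\tau)^{-2}\le e^{C\Lambda}$. Let
$\mathcal Y$ consist of the following functions $\bT^M\to\bC^N$:
\begin{itemize}
\item the sums $\sum\pm U_k$ over at most $\Lambda$ distinct indices from $I^*$;
\item the constant multiples of the standard basis vectors of $\bC^N$.
\end{itemize}
Up to scalar factors, $\mathcal Y$ has at most $e^{C\Lambda^2}$ elements, each
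with at most $2M\Lambda$ frequencies. The determinant of any $N$ of them is a
trigonometric polynomial with at most $T=(2M\Lambda)^N$ terms. By
Lemma~\ref{lem:turan} and the union bound, there is
$\gamma=\exp(-C\Lambda^{N+2})$ such that, outside a set of measure at
most $\e$,
\begin{equation}\label{eq:good2}
|\det(y_1,\dots,y_N)(\Theta)|\ge\gamma\,\|\det(y_1,\dots,y_N)\|_2
\qquad\text{for all }y_1,\dots,y_N\in\mathcal Y .
\end{equation}

We call $\Theta$ \emph{good} if \eqref{eq:good1} and \eqref{eq:good2} hold.
This notion does not involve the signs, and the points that are not good have
measure at most $2\e$. We put
\[
\rho=\frac{\e\tau\gamma}{N\sqrt T}\,,\qquad\text{so that}\qquad
\log\frac1\rho\le C\Lambda^{N+2}.
\]
Finally, we collect the $q=JNK$ groups into $JN$ disjoint \emph{blocks} of $K$
groups each. Accordingly,
\[
X(\Theta)=X_1(\Theta)+\dots+X_{JN}(\Theta),
\]
with independent summands.

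\subsection{A small ball estimate for all hyperplanes}

\begin{lemma}\label{lem:linear}
If $\Theta$ is good, then for every $j$, every $\ell$ with $|\ell|=1$, and
every $b\in\bC$,
\[
\bP\bigl\{|\ell(X_j(\Theta))-b|\le\rho\bigr\}\le C\e .
\]
\end{lemma}

\begin{proof}
Write $c_k=\ell(U_k(\Theta))$. By conditioning on the other signs, it suffices
to prove the estimate, uniformly in $b$, for $\sum\xi_kc_k$ taken over some
subset of the $j$-th block.

If the block has a group on which $|c_k|\le\e\tau$ for all $k$, we apply
\eqref{eq:good1} and the bound~\ref{sss:BE} to this group. Otherwise, the block
contains a set $\mathcal K$ of $K$ indices with
\begin{equation}\label{eq:big}
|c_k|>\e\tau,\qquad k\in\mathcal K .
\end{equation}
Note that $\mathcal K\subset I^*$. As in inverse Littlewood--Offord
theory~\cite{TV}, take a set $S\subset\mathcal K$ that is maximal with the
following property: every non-trivial combination of the numbers $c_k$,
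$k\in S$, with coefficients $0,\pm1$ has modulus greater than $\rho$. Distinct
choices of signs on $S$ give sums more than $2\rho$ apart. So, if
$\#S\ge\Lambda$, the probability in question is at most $2^{-\Lambda}=\e$.

We assume that $\#S<\Lambda$ and derive a contradiction. By maximality, for
each $k\in\mathcal K\setminus S$ there is a combination $V_k$ of the functions
$U_i$, $i\in S$, with coefficients $0,\pm1$, such that
\[
\bigl|\ell\bigl((U_k-V_k)(\Theta)\bigr)\bigr|\le\rho .
\]
Let $\mathcal Y_0\subset\mathcal Y$ consist of these functions $U_k-V_k$ and of
the standard basis vectors multiplied by $\rho$. Then $|\ell(y(\Theta))|\le\rho$
for all $y\in\mathcal Y_0$. Choose $y_1,\dots,y_N\in\mathcal Y_0$ that maximize
\[
h=\|\det(y_1,\dots,y_N)\|_2 .
\]
We have $h\ge\rho^N>0$. Let $\det_i(y)$ denote this determinant with $y_i$
replaced by $y$.

Let $\Sigma$ be the union of the spectra of the $U_i$, $i\in S$. For
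$1\le i\le N$, let $\Sigma_i$ be the arithmetic sum of the spectra of the
$N-1$ functions $y_{i'}$, $i'\ne i$. The set
\[
\bigcup_{i=1}^N(\Sigma+\Sigma_i-\Sigma_i)
\]
contains $\Sigma$ and has at most $N(2M\Lambda)^{2N-1}<K$ points. The spectra
of the $U_k$, $k\in\mathcal K$, are non-empty and pairwise disjoint. Hence one
of them avoids this set. We fix the corresponding $k$; necessarily $k\notin S$.

By multilinearity, $\det_i(U_k)$ and $\det_i(V_k)$ have disjoint spectra, and
so they are orthogonal. Together with the maximality of $h$, this gives
\[
\|\det\nolimits_i(U_k)\|_2\le\|\det\nolimits_i(U_k-V_k)\|_2\le h,
\qquad 1\le i\le N .
\]
Thus $|\det_i(U_k)(\Theta)|\le\sqrt T\,h$, while
$|\det(y_1,\dots,y_N)(\Theta)|\ge\gamma h$ by \eqref{eq:good2}. By Cramer's
rule, $U_k(\Theta)$ is a linear combination of $y_1(\Theta),\dots,y_N(\Theta)$
with coefficients of modulus at most $\sqrt T/\gamma$. Applying $\ell$, we get
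\[
|c_k|\le N\sqrt T\rho/\gamma=\e\tau,
\]
contrary to \eqref{eq:big}.
\end{proof}

\subsection{From hyperplanes to hypersurfaces}

\begin{lemma}\label{lem:tube}
If $\Theta$ is good, then for every non-random polynomial $\Delta\not\equiv0$
of degree at most $DM$ on $\bC^N$,
\[
\bP\bigl\{\dist\bigl(X(\Theta),\{\Delta=0\}\bigr)<c_0\rho\bigr\}
\le(C\e)^{2^{-JN}} .
\]
\end{lemma}

\begin{proof}
Let $p$ be this probability. Take independent copies $X_j'$ of
$X_j=X_j(\Theta)$, put $Y_j=X_j'-X_j$, and split the $Y_j$ into $J$ fixed
batches of $N$ vectors. By~\ref{sss:dec} and Lemma~\ref{lem:cube}, with
probability at least $p^{2^{JN}}$ some batch is not a $\rho$-basis.

On the other hand, fix $j$, and condition on all the vectors except $X_j'$.
Choose a functional $\ell$ with $|\ell|=1$ that vanishes on the other $N-1$
vectors of the batch containing $Y_j$. The distance from $Y_j$ to their span is
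at least $|\ell(X_j')-\ell(X_j)|$. By Lemma~\ref{lem:linear}, it is less than
$\rho$ with probability at most $C\e$. Hence $p^{2^{JN}}\le JN\cdot C\e$.
\end{proof}

\subsection{All polynomials at once}\label{ss:all}
Let $\rho_1=c_0\rho/\sqrt M$. For $P\in\Pi_{n,D}\setminus\{0\}$, put
\[
E_P=\bigl\{\theta\in\bT\colon P(e(\theta),w)=0\text{ for some $w$ with }
|w-f(\theta)|<\rho_1\bigr\}.
\]
We claim that, \emph{with probability at least $1-\frac12e^{-L}$,}
\begin{equation}\label{eq:EP}
m(E_P)\le\tfrac14e^{-L}\qquad\text{\emph{for all} }P\in\Pi_{n,D}\setminus\{0\}.
\end{equation}

\begin{proof}
Let $\mu_1,\dots,\mu_M$ be the monomials that span $\Pi_{n,D}$, and let
\[
\Delta_\Theta(w_1,\dots,w_M)=\det\bigl(\mu_j(e(\theta_i),w_i)\bigr)_{i,j=1}^M .
\]
This is a polynomial of degree at most $DM$ on $\bC^N$. The $M!$ terms of
$\det(\mu_j(z_i,w_i))$ are distinct monomials in the variables $z_i,w_i$.
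Therefore $\Delta_\Theta\not\equiv0$ for a.e.\ $\Theta$.

Suppose that $\theta_1,\dots,\theta_M\in E_P$, and let $w_1,\dots,w_M$ be the
corresponding points. The coefficients of $P$ give a linear relation between
the columns of the matrix above, so $\Delta_\Theta(w_1,\dots,w_M)=0$. Thus
$(E_P)^M$ is contained in the set
\[
Z=\bigl\{\Theta\in\bT^M\colon
\dist\bigl(X(\Theta),\{\Delta_\Theta=0\}\bigr)<c_0\rho\bigr\},
\]
which does not depend on $P$. By Lemma~\ref{lem:tube} and Fubini's theorem,
\[
\bE\,m(Z)\le2\e+(C\e)^{2^{-JN}}\le\tfrac12e^{-L}\bigl(\tfrac14e^{-L}\bigr)^M,
\]
provided that $C_0=C_0(n,D)$ is large enough. We fix such a $C_0$. Now
\eqref{eq:EP} follows from Markov's inequality.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:full}}
Write $f=g_0+g$, where $g_0$ is the sum of the terms with $t_k<1$. There are at
most $R$ of them. By \eqref{eq:iso}, $\|g\|_2^2\le n$. By the inequalities of
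Khinchin and Markov, with probability at least $1-\frac12e^{-L}$,
\begin{equation}\label{eq:g}
\int_\bT(1+|g|)^{2D}\dd m\le Ce^L .
\end{equation}
Fix signs for which \eqref{eq:EP} and \eqref{eq:g} hold, and let
$P\in\Pi_{n,D}\setminus\{0\}$. Expand
\[
P(e(\theta),g_0(\theta)+y)=\sum_\beta p_\beta(\theta)y^\beta,\qquad y\in\bC^n,
\]
and put
\[
\Psi=\sum_\beta|p_\beta|^2,\qquad H^2=\int_\bT\Psi\dd m .
\]
Each $p_\beta$ is a trigonometric polynomial with at most $T_1=(2R+2)^D$
terms. Since $L\ge2$, both $T_1$ and $\log(1/\rho_1)$ are at most $L^C$.

By the first part of Lemma~\ref{lem:turan} and by \eqref{eq:g},
\begin{equation}\label{eq:up}
\int_\bT|P[f]|^2\dd m\le C\int_\bT\Psi\,(1+|g|)^{2D}\dd m\le CT_1e^LH^2 .
\end{equation}

For the opposite estimate, we discard the three sets
\[
E_P,\qquad\{|g|^2>4ne^L\},\qquad
\bigl\{\Psi<\bigl(e^{-L}/16\alpha\bigr)^{2T_1}H^2\bigr\}.
\]
Each has measure at most $\frac14e^{-L}$, the last one by
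Lemma~\ref{lem:turan}. For the remaining $\theta$, the polynomial
$P(e(\theta),\cdot)$ has no zeroes in the open ball of radius $\rho_1$ centred
at $f(\theta)$. By Cauchy's estimates and~\ref{sss:zerofree},
\[
c\sqrt{\Psi(\theta)}\le\max_{|y|\le1}|P(e(\theta),g_0(\theta)+y)|
\le\Bigl(1+\frac{1+|g(\theta)|}{\rho_1}\Bigr)^D|P[f](\theta)| .
\]
Thus $|P[f]|\ge e^{-L^C}H$ outside a set of measure at most $\frac34e^{-L}$.
Consequently,
\begin{equation}\label{eq:down}
\int_E|P[f]|^2\dd m\ge e^{-L^C}H^2\qquad\text{whenever }m(E)\ge e^{-L}.
\end{equation}
Estimates \eqref{eq:up} and \eqref{eq:down} give \eqref{eq:remez}.

If $P$ has degree $\nu$ in $w$ and $|\beta|=\nu$, then $p_\beta$ is the
coefficient of $w^\beta$ in $P$, evaluated at $z=e(\theta)$. Hence
$H\ge|P|_*$, and \eqref{eq:down} with $E=\bT$ gives \eqref{eq:lower2}. This
proves Theorems~\ref{thm:full} and~\ref{thm:main}. \qed

\subsection{Proof of Corollary~\ref{cor:log}}\label{ss:cor}
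We may assume that $\kappa\ge1$. Let $L_*=L_*(f)$ be the least integer
$L_*\ge2$ such that the conclusions of Theorem~\ref{thm:full} hold for every
integer $L\ge L_*$, with $L_*=\infty$ if there is none. For each $L$, these
conclusions define a closed subset of $L^{2D}(\bT,\bC^n)$, so $L_*$ is a Borel
function of $f$. Theorem~\ref{thm:full} gives
\begin{equation}\label{eq:Lstar}
\bP\{L_*>L\}\le2e^{-L},\qquad L=2,3,\dots
\end{equation}

Let $\psi=P[f]/\|P[f]\|_2$, and let $L\ge L_*$ be an integer. The set
$\{|\psi|^2<e^{-L^\kappa}\}$ has measure less than $e^{-L}$, since otherwise it
would violate \eqref{eq:remez}. The set $\{|\psi|^2>e^{L^\kappa}\}$ has measure
at most $e^{-L}$ by Chebyshev's inequality. Therefore,
\begin{equation}\label{eq:logp}
\int_\bT\bigl|\log|\psi|\bigr|^p\dd m
\le L_*^{\kappa p}+2\sum_{L\ge2}(L+1)^{\kappa p}e^{-L}.
\end{equation}
The right-hand side does not depend on $P$. By \eqref{eq:Lstar}, its
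expectation is at most $(Cp)^{\kappa p}$. \qed

\section{Proofs of the results on random holomorphic curves}

There are countably many degrees, so we may fix $D$. Put
\[
f_r(\theta)=\sum_{k\ge1}\zeta_kr^ke(k\theta),\qquad P_r(z,w)=P(rz,w+\zeta_0).
\]
Then $G_r=P_r[f_r]$ and $|P_r|_*\ge\min(1,r)^D|P|_*$.

We use Kahane's reduction principle \cite[Section~1.7]{Kahane}. The sequence
$(\zeta_k)$ has the same law as $(\xi_k\zeta_k)$, where the signs are
independent of $(\zeta_k)$. Conditioning on $(\zeta_k)$, we see that
$L_*(f_r)$ satisfies \eqref{eq:Lstar}. Hence $Y(r)=L_*(f_r)^\kappa$, which is
jointly measurable in $r$ and the coefficients, has $\bE\,Y(r)\le C$. By
\eqref{eq:logp}, for every $P\in\Pi_{n,D}$ with $G\not\equiv0$,
\begin{equation}\label{eq:Y}
\int_\bT\bigl|\log|G_r|-\log\|G_r\|_2\bigr|\dd m\le CY(r).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:disk}}
By Fubini's theorem and Fatou's lemma, a.s.\ there are a sequence
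$r_j\uparrow1$ and an integer $L$ such that
\begin{equation}\label{eq:as}
\int_{1/2}^1Y(r)\dd r<\infty,\qquad L_*(f_{r_j})\le L\quad\text{for all }j .
\end{equation}
The rest of the proof is deterministic.

(i) Suppose that $G\not\equiv0$ and that its zeroes in some sector satisfy the
Blaschke condition. Take a smooth function $\varphi\ge0$ on $\bT$ with
$\int\varphi\dd m=1$, supported by the arc of this sector, and put
\[
\Phi(x)=\int_\bT\varphi\,\log|G_{e^x}|\dd m,\qquad x<0 .
\]
This function is continuous. The Laplacian of $\log|G|$ is $2\pi$ times the
counting measure of the zeroes. Hence, in the sense of distributions,
\[
\Phi''=\sum_{z\ne0\colon G(z)=0}\varphi\Bigl(\frac{\arg z}{2\pi}\Bigr)\delta_{\log|z|}
-\frac1{4\pi^2}\int_\bT\varphi''\log|G_{e^x}|\dd m .
\]
Since $\int\varphi''\dd m=0$, estimate \eqref{eq:Y} bounds the last term by a
constant times $Y(e^x)$. By \eqref{eq:as}, this term is integrable on
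$(-\log2,0)$. Integrating twice, we get, for $-\log2<x<0$,
\[
\Phi(x)\le O(1)+\sum_{|z|>1/2\colon G(z)=0}
\varphi\Bigl(\frac{\arg z}{2\pi}\Bigr)\log\frac1{|z|}=O(1).
\]
On the other hand, \eqref{eq:Y} and \eqref{eq:as} give
$\Phi(\log r_j)\ge\log\|G_{r_j}\|_2-O(1)$. So the norms $\|G_{r_j}\|_2$ are
bounded, and $G\in H^2$.

(ii) For every $s\ge0$,
\begin{equation}\label{eq:sigma}
\sigma_s(f_r)^2\ge\min_{|\ell|=1}\sum_{k\ge1}
\min\bigl(1,|\ell(\zeta_k)|^2r^{2k}\bigr)-s .
\end{equation}
The sum is continuous in $\ell$. By the hypothesis, for each $\ell\ne0$ it
increases to infinity as $r\uparrow1$. Since the unit sphere is compact,
$\sigma_s(f_r)\to\infty$. Take $s=L^\kappa$, and apply \eqref{eq:lower} to
$f_{r_j}$ and $P_{r_j}$. We obtain $\|G_{r_j}\|_2\to\infty$ for every
$P\notin\bC[z]$. \qed

\subsection{Proof of Corollary~\ref{cor:appl}}
In both cases we check the hypothesis of Theorem~\ref{thm:disk}(ii).

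Let $F=(F_1,\dots,F_n)$. The subspace $\{\ell\colon\ell(F)\in H^2\}$ is not
affected by changing finitely many coefficients. By the zero--one law, it
a.s.\ coincides with a non-random subspace. Changing the sign of one component
preserves the law of $F$, so this subspace is invariant under all coordinate
reflections. It is therefore spanned by coordinate functionals. Since
$F_i\notin H^2$ for all $i$, it is $\{0\}$.

Now let $F_1=\sum_k\eta_kz^k$ and $F=(F_1,zF_1',\dots,z^lF_1^{(l)})$. The
coefficients
\[
\zeta_k=\eta_k\bigl(1,\,k,\,\dots,\,k(k-1)\cdots(k-l+1)\bigr)
\]
are independent and symmetric. For $\ell\ne0$, we have
$\ell(\zeta_k)=\eta_kp(k)$ with a non-zero polynomial $p$. So
$\sum_k|\ell(\zeta_k)|^2=\infty$. Finally, after multiplication by a power of
$z$, the function $Q(z,F_1,\dots,F_1^{(l)})$ takes the form $P(z,F)$ with
$P\notin\bC[z]$. \qed

\subsection{Proof of Theorem~\ref{thm:entire}}
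By Fatou's lemma, a.s.\ there are $r_j\to\infty$ and an integer $L$ with
$L_*(f_{r_j})\le L$. Let $G$ be non-constant, and let $b\in\bC$. Apply
\eqref{eq:Y} and Jensen's formula to $G-b$, which corresponds to the
polynomial $P-b$. We get
\begin{equation}\label{eq:N}
N_{G-b}(r_j)\ge\log\|G_{r_j}\|_2-O(1)\ge\int_\bT\log^+|G_{r_j}|\dd m-O(1).
\end{equation}
The last integral is the Nevanlinna characteristic of $G$, so $b$ is not
deficient.

Suppose that $\ell(F)$ is not a polynomial for any $\ell\ne0$, and let $a>0$.
As in \eqref{eq:sigma},
\[
r^{-2a}\sigma_s(f_r)^2\ge\min_{|\ell|=1}\sum_{k>a}
\min\bigl(1,|\ell(\zeta_k)|^2r^{2(k-a)}\bigr)-s\to\infty,\qquad r\to\infty .
\]
By \eqref{eq:lower}, $\log\|G_{r_j}\|_2/\log r_j\to\infty$ whenever
$P\notin\bC[z]$. Thus $G$ is transcendental and, by \eqref{eq:N}, $G-b$ has
infinitely many zeroes. \qed

\section{Three examples}

\subsection{The norm has to be computed for fixed signs}
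In the linear inequality of~\cite{NNS}, the norm is taken with respect to both
the signs and $\theta$. For polynomials this is impossible. If
$f=(\xi_ke(k\theta))_{k=1}^4$ and $P=w_1w_4-w_2w_3$, then
$P[f]=(\xi_1\xi_4-\xi_2\xi_3)e(5\theta)$ vanishes identically with
probability $\frac12$.

\subsection{The exponent $\kappa$ is at least $2$}
This example is adapted from \cite[Section~4]{NNS}. For an integer $L$, let
\[
f(\theta)=\sum_{k=0}^L\xi_{k+1}\binom Lke((k+1)\theta).
\]
All the signs are equal with probability $2^{-L}>e^{-L}$, and then
$|f|=|1+e(\theta)|^L$. On the arc of length $e^{-L}$ centred at $\frac12$, this
function is at most $(\pi e^{-L})^L$, while $\|f\|_2\ge1$. So the factor in
\eqref{eq:remez} must be at least $\exp(2L^2-2L\log\pi)$.

\subsection{Pairwise independence is not enough}
Let $\eta,\eta_0,\eta_1,\dots$ be independent signs. The Taylor coefficients of
$\eta\prod_{j\ge0}(1+\eta_jz^{2^j})$ are pairwise independent uniformly
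distributed signs. This function is not in $H^2$, yet it has no zeroes
in $\bD$.

\appendix

\section{Proof of the reweighting Lemma~\ref{lem:weights}}

For $t\in(0,1]^I$, put $W(t)=\sum_kt_kA_k$ and
\[
\Phi(t)=\log\det W(t)+\frac nR\sum_k\log\frac1{t_k}.
\]
Let $S$ index the $2R$ smallest weights, and let $t_*$ be the largest of these
weights. Then $W(t)\ge t_*\sum_{k\notin S}A_k$. There are finitely many
possible sets $S$, so
\[
\log\det W(t)\ge n\log t_*-{\rm const}
\ge-\frac n{2R}\sum_k\log\frac1{t_k}-{\rm const},
\]
with a constant independent of $t$. Hence $\Phi(t)\to+\infty$ as
$\min_kt_k\to0$, and $\Phi$ attains its minimum. At a minimum point, the number
\[
t_k\frac{\partial\Phi}{\partial t_k}=t_k\tr(W^{-1}A_k)-\frac nR
\]
is non-positive for every $k$, and is zero if $t_k<1$. The non-negative
numbers $t_k\tr(W^{-1}A_k)$ add up to $n$. So at most $R$ of the weights are
less than $1$. \qed

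\section{Proof of Lemma~\ref{lem:cube} on parallelepipeds}

Write $d=DM$, so that $J=d^2N+1$. After a dilation, $\rho=1$. In a $1$-basis
the coordinate functionals have norm at most $1$, so a unit vector has
coordinates of modulus at most $1$.

Any vertex may serve as $x$, at the cost of changing the signs of some $Y_j$.
We therefore assume that $|\Delta(x)|$ is the maximum of $|\Delta|$ over the
vertices. Let $\partial_y$ denote the holomorphic derivative along $y$, which
is complex-linear in $y$. We will show that
\begin{equation}\label{eq:der}
|\partial_y^s\Delta(x)|\le C|\Delta(x)|,\qquad|y|=1,\quad s\ge1 .
\end{equation}
This implies the lemma. Indeed, since $\Delta\not\equiv0$, it forces
$\Delta(x)\ne0$. By Taylor's formula, it also gives
$|\Delta(x+y)-\Delta(x)|\le C|y|\,|\Delta(x)|$ for $|y|\le1$.

From $Y_1,\dots,Y_{JN}$ we successively select $d^2$ disjoint $N$-tuples. Each
time, we maximize the modulus of the determinant among the vectors not yet
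selected. Since $d^2N<J$, one of the given $1$-bases is never touched. In
particular, every selected tuple is a basis. By Cramer's rule and maximality,
in any selected basis the vectors that are selected later, or never, have
coordinates of modulus at most $1$. Expanding a unit vector first in the
untouched $1$-basis, we see that its coordinates in any selected basis have
modulus at most $N$.

We give level $d$ to the first $d$ selected bases, level $d-1$ to the next $d$,
and so on down to level $1$. Call a vector \emph{$s$-admissible} if it is a
unit vector or belongs to a selected basis of level less than $s$. Such a
vector has coordinates of modulus at most $N$ in each basis of level $s$. We
prove by downward induction on $s\ge1$ that
\begin{equation}\label{eq:ind}
|\partial_{y_1}\cdots\partial_{y_s}\Delta(x)|\le C|\Delta(x)|
\qquad\text{for all $s$-admissible }y_1,\dots,y_s .
\end{equation}

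For $s>d$, the left-hand side vanishes. Let $s\le d$. Expand $y_i$ in the
$i$-th basis of level $s$. This reduces \eqref{eq:ind} to the same bound for
$\partial_{Y_{j_1}}\cdots\partial_{Y_{j_s}}\Delta(x)$, where $j_1,\dots,j_s$
are \emph{distinct} indices of level $s$. Because they are distinct, the finite
difference
\[
\prod_{i=1}^s\bigl(\exp(\partial_{Y_{j_i}})-1\bigr)\Delta(x)
\]
is a signed sum of the values of $\Delta$ at $2^s$ vertices. Its modulus is
therefore at most $2^s|\Delta(x)|$. Expanding the exponentials, we see that it
differs from $\partial_{Y_{j_1}}\cdots\partial_{Y_{j_s}}\Delta(x)$ by a
combination of boundedly many derivatives, with coefficients at most $1$.
These derivatives have orders $s'$ with $s<s'\le d$, and are taken along
vectors of level $s$. Such vectors are $s'$-admissible, so the induction
hypothesis bounds each of these derivatives by $C|\Delta(x)|$. This proves
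\eqref{eq:ind}, and hence \eqref{eq:der}. \qed

\end{document}
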